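\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\shE}{\mathcal{E}}
\newcommand{\shF}{\mathcal{F}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\primid}{\mathfrak{p}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title[Unipotent vector bundles via transition matrices]
      {The ring of unipotent vector bundles on an elliptic curve via transition matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14H60, 14H52}

\begin{abstract}
Schr\"oer proved that the ring of unipotent vector bundles on an elliptic curve
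depends only on the characteristic $p$, and that for $p>0$ its spectrum has
infinitely many irreducible components. We give a short elementary proof of these
results, and of his description of the subring spanned by the indecomposable bundles
of $p$-power rank. The Fourier--Mukai transformation is replaced by row and column
operations on one transition matrix, which use only $h^0(\O)=h^1(\O)=1$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $E$ be an elliptic curve over a field $k$ of characteristic $p\geq 0$.
An iterated extension of copies of $\O_E$ is called a \emph{unipotent} sheaf.
Atiyah \cite{Atiyah 1957} found that each rank $n\geq 1$ contains exactly one
indecomposable unipotent sheaf $\shF_n$. The classes $f_n=[\shF_n]$ thus form a $\ZZ$-basis of
the ring $R$ of unipotent sheaves under direct sum and tensor product.
For $p=0$ he obtained the polynomial ring $R=\ZZ[f_2]$.
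Oda \cite{Oda 1971} studied the sheaves on $E$ in arbitrary characteristic by means of isogenies.

Schr\"oer \cite{Schroer 2009} established three results about $R$.
First, its multiplication table depends on nothing but $p$.
Second, for $p>0$ the scheme $\Spec(R)$ has infinitely many irreducible components,
so that $R$ is not noetherian.
Third, the $f_{p^i}$ span a subring $R_\infty$ whose spectrum is assembled from copies of
$\Spec(\ZZ)$ glued modulo $p,p^2,p^3,\ldots$, and $\Spec(R_\infty\otimes\QQ)$ is the
Alexandroff compactification of a countable discrete space.
His proof passes through Mukai's equivalence \cite{Mukai 1978}, \cite{Mukai 1981}, which
turns tensor products into convolution products for the formal group of $E$.
He then derives a series of constraints on the multiplication table and applies Lucas' Theorem.

The purpose of this note is to prove all three results directly.
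Cover $E$ by two affine open sets, and let $\xi$ be a function on their intersection
whose class generates $H^1(E,\O_E)$. Row and column operations bring the transition matrix of
a unipotent sheaf into the form $1+\xi t$, with $t$ a \emph{constant} nilpotent matrix.
For a tensor product we start from
$$
(1+\xi x)(1+\xi y)=1+\xi(x+y)+\xi^2xy,
$$
and the operations absorb the last term at the price of changing $x+y$ by a multiple of $xy$.
This does not affect the Jordan type. The rest follows from $(x+y)^p=x^p+y^p$.

The linear algebra in this argument is not new. That the representation ring of a formal group law
does not depend on the law is a theorem of Fossum; see McNinch \cite{McNinch 2002}, Section 4.
The substitution that we use to remove the multiple of $xy$ is McNinch's, and also occurs in
\cite{Schroer 2009}, Proposition 2.2.
The relation $f_mf_q=mf_q$ for $m\leq q=p^\nu$, and the idempotents it produces, are familiar from modular
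representations of cyclic groups; see Green \cite{Green 1962}.
These sources already allow one to shorten the algebraic half of Schr\"oer's proof.
But one still has to get from sheaves to Jordan blocks, and both \cite{Schroer 2009} and
the survey \cite{BBDG 2006} do so with the Fourier--Mukai transformation.
Our contribution is to do it with Lemma \ref{normal form}, whose proof is one matrix identity.
Neither the Poincar\'e bundle, nor higher direct images, duality or the group law of $E$ are needed.
The method of the lemma is the usual successive approximation of deformation theory.
It is in the spirit of Birkhoff's treatment of bundles on $\PP^1$ (see \cite{BBDG 2006}, Section 2.1)
and of the factors of automorphy available over the complex numbers (see Iena \cite{Iena 2011}).

Section \ref{transition matrices} contains the normal form, which also yields Atiyah's
classification of unipotent sheaves. Schr\"oer's three results are proved in
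Sections \ref{tensor products}, \ref{frobenius} and \ref{sequences}, in this order.
Besides \v{C}ech cohomology and the Jordan normal form, we quote only the Krull--Schmidt Theorem,
which makes the $f_n$ a basis.

\section{Transition matrices}
\label{transition matrices}

Choose an affine open covering $E=U\cup V$, for instance the preimage of the standard covering
under a finite morphism $E\to\PP^1$. Let $A,B\subset C$ be the coordinate rings of $U$, $V$ and $U\cap V$.
In terms of \v{C}ech cohomology, the equalities $h^0(\O_E)=h^1(\O_E)=1$ say that
\begin{equation}
\label{cech}
A\cap B=k\qquad\text{and}\qquad C=(A+B)\oplus k\xi
\end{equation}
for some nonzero $\xi\in C$. We shall use nothing else about $E$. So everything below holds as well
for any integral projective curve with $h^0(\O)=h^1(\O)=1$.

Given $g\in\GL(n,C)$, let $\shE(g)$ be the sheaf obtained by gluing $\O_U^n$ and $\O_V^n$ along $g$.
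Its global sections are the pairs $(a,b)\in A^n\times B^n$ with $a=gb$.
Its isomorphism class does not change if we multiply $g$ by $\GL(n,A)$ on the left or by $\GL(n,B)$ on the right.
Block sums and Kronecker products of matrices give direct sums and tensor products of sheaves.
For a nilpotent $t\in\Mat(n,k)$ we put
$$
\shF(t)=\shE(1+\xi t).
$$
Up to isomorphism, this depends only on the conjugacy class of $t$. Here is the key step:

\begin{lemma}
\label{normal form}
Let $N\subset\Mat(n,k)$ be a nonunital subalgebra with $N^d=0$ for some $d$, and let $I\subset N$ be a vector
subspace that is a two-sided ideal. For all $t\in N$ and $h\in C\otimes_k I$, there is some $t'\in t+I$ with
$\shE(1+\xi t+h)\simeq\shF(t')$.
\end{lemma}

\proof
We use induction on $\dim I$, the case $I=0$ being trivial. If $I\neq 0$, the ideal $I'=NI+IN$ is
strictly smaller than $I$, for iterating $I=NI+IN$ would give $I\subset N^d=0$.
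By (\ref{cech}) we can write $h=\alpha+\beta+\xi s$ with $\alpha\in A\otimes I$, $\beta\in B\otimes I$ and $s\in I$.
With $u=\xi t+h\in C\otimes N$, we have
$$
(1-\alpha)(1+u)(1-\beta)=1+\xi(t+s)+(\alpha\beta-\alpha u-u\beta+\alpha u\beta).
$$
As $\alpha$ and $\beta$ are nilpotent, $1-\alpha\in\GL(n,A)$ and $1-\beta\in\GL(n,B)$, so this matrix still defines $\shE(1+u)$.
The last bracket lies in $C\otimes I'$. Now apply the induction hypothesis to $I'$ and $t+s$.
\qed

\medskip
Let $J_n$ be the lower triangular nilpotent Jordan block of size $n$, and define $\shF_n=\shF(J_n)$.
These are Atiyah's sheaves:

\begin{proposition}
\label{classification}
The $\shF_n$ are unipotent and indecomposable, and every unipotent sheaf is a direct sum of such sheaves.
\end{proposition}

\proof
Extensions of free sheaves split on the affine schemes $U$ and $V$. Hence the unipotent sheaves are
precisely the $\shE(1+h)$ with $h$ strictly lower triangular. Apply Lemma \ref{normal form} with $t=0$, and with
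$I=N$ the algebra of strictly lower triangular matrices. It gives $\shE(1+h)\simeq\shF(t')$, and the Jordan normal form
of $t'$ provides the decomposition.

A global section of $\shF_n$ is a solution of $a_i=b_i+\xi b_{i-1}$, $1\leq i\leq n$, with $a_i\in A$, $b_i\in B$ and $b_0=0$.
If $b_{i-1}=0$, then $a_i=b_i\in A\cap B=k$. If moreover $i<n$, then $\xi b_i=a_{i+1}-b_{i+1}\in A+B$, which forces $b_i=0$.
Thus $h^0(\shF_n)=1$. But every nonzero direct summand of a unipotent sheaf has a nonzero section,
induced by the first step of the filtration that projects nontrivially to it. So $\shF_n$ is indecomposable.
\qed

\section{Tensor products and Jordan blocks}
\label{tensor products}

Let $R$ be the Grothendieck ring of unipotent sheaves on $E$ with respect to direct sums and tensor products.
By the Krull--Schmidt Theorem \cite{Atiyah 1956}, the indecomposable summands of a coherent sheaf on a
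projective $k$-scheme are unique up to order and isomorphism. So the classes $f_n=[\shF_n]$, $n\geq 1$, form a
$\ZZ$-basis of $R$, with $f_1=1$.

\begin{theorem}
\label{table}
Write $f_mf_n=\sum\lambda_if_i$. Then $\lambda_i$ is the number of Jordan blocks of size $i$ for multiplication
by $x+y$ on $\Lambda=k[x,y]/(x^m,y^n)$. In particular, the multiplication table of $R$ depends only on $p$.
\end{theorem}

\proof
Identify $k^m\otimes k^n$ with $\Lambda$, and regard the elements of $\Lambda$ as matrices acting by multiplication.
Then $J_m\otimes 1=x$ and $1\otimes J_n=y$, so $\shF_m\otimes\shF_n$ has transition matrix
$$
(1+\xi x)(1+\xi y)=1+\xi(x+y)+\xi^2xy.
$$
Lemma \ref{normal form}, with $N=(x,y)$ and $I=(xy)$, gives $\shF_m\otimes\shF_n\simeq\shF(x+y+xyw)$ for some $w\in\Lambda$.
The substitution $x\mapsto x(1+yw)$, $y\mapsto y$ defines a $k$-algebra endomorphism of $\Lambda$.
It induces the identity on $N/N^2$, so it is surjective, hence bijective.
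It sends $x+y$ to $x+y+xyw$, and therefore conjugates the first of these matrices into the second.
We conclude that $\shF_m\otimes\shF_n\simeq\shF(x+y)$.

Finally, in the monomial basis $x+y$ is a fixed matrix of zeros and ones. The ranks of its powers,
and thus its Jordan type, depend only on the prime field.
\qed

\medskip
Every formal group law has the shape $x+y+xyw$. So the same substitution shows that the convolution rings of
\cite{Schroer 2009}, Section 2, have this multiplication table too, and all that follows applies to them.

\section{Application of Frobenius}
\label{frobenius}

From now on we suppose $p>0$. Only the following products are needed.

\begin{proposition}
\label{absorption}
If $q=p^\nu$ and $1\leq m\leq q$, then $f_mf_q=mf_q$.
\end{proposition}

\proof
Put $z=x+y$. Since $z^q=x^q+y^q$ and $m\leq q$, we have
$$
k[x,y]/(x^m,y^q)=k[x,z]/(x^m,z^q).
$$
On this ring $z$ acts with $m$ Jordan blocks of size $q$. Now use Theorem \ref{table}.
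\qed

\begin{theorem}
\label{components}
The space $\Spec(R)$ has infinitely many irreducible components. Hence $R$ is not noetherian.
\end{theorem}

\proof
Consider the nonzero elements $g_i=pf_{p^i}-f_{p^{i+1}}$, $i\geq 0$. Proposition \ref{absorption} gives
$g_if_{p^i}=p^ig_i$, and $g_if_{p^j}=0$ for $j>i$. Consequently
$$
g_i^2=p^{i+1}g_i\qquad\text{and}\qquad g_ig_j=0\quad\text{for $i\neq j$}.
$$
Since $R$ is torsion-free, no $g_i$ is nilpotent. So the open sets $D(g_i)\subset\Spec(R)$ are nonempty
and pairwise disjoint. An irreducible component meets at most one of them.
\qed

\section{Almost constant sequences}
\label{sequences}

By Proposition \ref{absorption}, the elements $f_1,f_p,\ldots,f_{p^\nu}$ span a subring $R_\nu\subset R$.
Put $R_\infty=\bigcup R_\nu$. A sequence $b=(b_0,b_1,\ldots)$ is \emph{almost constant} if all but finitely many
of its entries have the same value, which we then denote by $b_\infty$.

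\begin{proposition}
\label{subring}
The map
$$
\Phi:R_\infty\longrightarrow\prod_{j\geq 0}\ZZ,\qquad
\sum_i\lambda_if_{p^i}\longmapsto\Bigl(\sum_{i\leq j}\lambda_ip^i\Bigr)_{j\geq 0}
$$
is an isomorphism onto the ring of almost constant integer sequences with $b_j\equiv b_{j-1}$ modulo $p^j$ for all $j\geq 1$.
The subring $R_\nu$ corresponds to those sequences that are constant from index $\nu$ on.
\end{proposition}

\proof
The sequence $\Phi(f_{p^i})$ begins with $i$ zeros, and all its other entries are $p^i$.
So $\Phi(1)=1$ and $\Phi(f_{p^i})\Phi(f_{p^j})=p^i\Phi(f_{p^j})$ for $i\leq j$.
By Proposition \ref{absorption}, the map $\Phi$ is a ring homomorphism.
The formulas $\lambda_0=b_0$ and $\lambda_j=(b_j-b_{j-1})/p^j$ define its inverse on the stated ring,
and also give the last assertion.
\qed

\medskip
In particular, for $\nu\geq 1$ we have a fiber product
$$
R_\nu=R_{\nu-1}\times_{\ZZ/p^\nu\ZZ}\ZZ,
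$$
where $R_{\nu-1}$ maps onto $\ZZ/p^\nu\ZZ$ through the entry $b_{\nu-1}$.
So $\Spec(R_\nu)$ consists of $\nu+1$ copies of $\Spec(\ZZ)$, and arises from $\Spec(R_{\nu-1})$ by attaching
a new copy to the previous one along $\Spec(\ZZ/p^\nu\ZZ)$. The spectrum of $R_\infty=\varinjlim R_\nu$ is the
inverse limit of these schemes. Over $\QQ$ the congruences disappear:

\begin{theorem}
\label{alexandroff}
The ring $R_\infty\otimes\QQ$ is isomorphic to the ring of all almost constant sequences of rational numbers.
It has dimension zero, and its spectrum is the Alexandroff compactification of a countably infinite discrete space.
\end{theorem}

\proof
The sequences $\Phi(f_{p^i})$ form a $\QQ$-basis of the ring of almost constant rational sequences, which proves the first assertion.
For $0\leq j\leq\infty$, let $\primid_j$ be the maximal ideal defined by $b_j=0$.
For finite $j$, let $\delta_j$ be the sequence with entry $1$ at index $j$ and zeros elsewhere.
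Let $\primid$ be a prime ideal. If some $\delta_j\notin\primid$, then $\delta_j\primid_j=0$ gives $\primid=\primid_j$.
Otherwise $\primid$ contains the span $\primid_\infty$ of the $\delta_j$, so $\primid=\primid_\infty$.
Thus all primes are maximal, and the spectrum is the set $\{0,1,\ldots,\infty\}$.
The basic open sets $D(b)=\{j\mid b_j\neq 0\}$ are exactly the finite sets avoiding $\infty$ and
the cofinite sets containing $\infty$. They form a basis for the topology of the Alexandroff compactification
of the discrete space $\{0,1,\ldots\}$.
\qed

\end{document}
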